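\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmargin=1.2in,vmargin=1.2in]{geometry}

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\Aut{{\rm Aut}}
\def\Fr{{\rm Fr}}
\def\id{{\rm id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Automorphism groups and Castelnuovo's inequality]{Automorphism groups of function fields over finite fields and Castelnuovo's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the bounds of Ma and Xing for abelian automorphism groups of function fields of large genus over a fixed finite field.

Let $m_F$ be the largest order of an abelian subgroup of $\Aut(F/\F_q)$, and put $M_q=\limsup_{g_F\to\infty}m_F\log_q m_F/g_F$. Ma and Xing proved that $2\le M_q\le 4$, and that $M_q\le 3$ for odd $q$. One application of Castelnuovo's inequality gives $M_q\le 2\sqrt2<3$ for all $q$. Applied to a second divisor, the same inequality gives the recent theorem $M_q=2$ of Ma, Xing and Xing, with an error term. These upper bounds use no class field theory, no higher ramification groups and no density theorem.

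We also treat the largest order $b_F$ of a subgroup of order prime to $q$. Ma and Xing gave the bound $\limsup_{g_F\to\infty}b_F/g_F\ge 2/3$. We obtain the lower bound $1$ from modular curves.
\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q$ of a prime $p$. The notation $F/\F_q$ stands for a function field of one variable whose full constant field is $\F_q$. Its genus is $g_F$, and its group of $\F_q$-automorphisms is $\Aut(F/\F_q)$. Put
\[
m_F=\max\{|G|:\ G\le \Aut(F/\F_q)\text{ is abelian}\}.
\]
Nakajima \cite{Na87} showed that $m_F\le 4g_F+4$ when $g_F\ge2$. Over a fixed finite field, the true order of growth is smaller by a logarithm. It is measured by
\[
M_q=\limsup_{g_F\to\infty}\frac{m_F\log_q m_F}{g_F}.
\]
The main theorem of Ma and Xing \cite[Theorems 3.4 and 3.6]{MX17} states that
\begin{equation}\label{eq:MX}
2\le M_q\le 4\quad\text{for all }q,\qquad M_q\le 3\quad\text{for odd }q.
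\end{equation}

The earlier upper bounds all come from class field theory. For abelian extensions of a fixed base field, the constant $4$ goes back to Frey, Perret and Stichtenoth \cite{FPS92}. The proof of \eqref{eq:MX} finds a split place by an effective Chebotarev theorem, embeds $F$ in a ray class field, and compares conductor and different exponents with the help of the Hasse--Arf theorem. Very recently Ma, Xing and Xing \cite{MXX26} proved that $M_q=2$. They refine the local estimates by local reciprocity, and they add Tsfasman's basic inequality and the generalized Brauer--Siegel theorem for asymptotically exact families.

Our proof rests on one observation. Let $X$ be the curve of $F$, and let $G$ be an abelian group of $m$ automorphisms. For an unramified place $P$ of $F^G$, a single twist of a power of Frobenius fixes all $m\deg P$ points of $X$ above $P$. So the graph of this twist meets the diagonal of $X\times X$ in many points, and Castelnuovo's inequality forces the genus to be large. A weighted sum of these graphs over places gives
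\[
M_q\le 2\sqrt2<3
\]
in every characteristic. Together with the cyclotomic example used in \cite{MX17}, this proves all of \eqref{eq:MX}. A sum over effective divisors gives the sharper estimate
\[
2g_F-2\ge m\bigl(\log_q m-2\log_q\log_q m-O(1)\bigr)\qquad(m\ge q),
\]
and hence $M_q=2$. Besides Castelnuovo's inequality, we need only the Hasse--Weil bound and the Hurwitz formula with the trivial estimate $d\ge e-1$ for different exponents.

Applying this inequality to graphs of Frobenius is Weil's method \cite{We48}. Hallouin and Perret \cite{HP14} used many iterates of Frobenius at once to recover and extend Ihara's bound for rational points. That an abelian extension has the same Frobenius at all primes above a given one is also the starting point of the height bound of Amoroso and Dvornicich \cite{AD00}. Our sum over divisors is a geometric analogue of a resonator in the sense of Soundararajan \cite{So08}. As in \cite{AMMP19}, its coefficients are non-negative, so that coincidences among its terms do no harm.

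The second topic of \cite{MX17} is the quantity
\[
B_q=\limsup_{g_F\to\infty}\frac{b_F}{g_F},\qquad
b_F=\max\{|G|:\ G\le\Aut(F/\F_q),\ p\nmid |G|\}.
\]
The bound $B_q\ge2/3$ is derived there from the Galois closures of a cubic and a quartic Kummer tower. That argument needs $\F_q$ to remain the full constant field of the closures. This fails for the cubic tower if $q\equiv2\pmod 3$, and for the quartic tower if $q\equiv3\pmod4$, because the first closure already contains a root of unity outside $\F_q$. We therefore use modular curves, whose constant fields are known, and obtain $B_q\ge1$ for all $q$. This part is independent of the results on $M_q$.

Section 2 collects the standard facts needed for $M_q$. Section 3 proves \eqref{eq:MX} in its first two subsections and $M_q=2$ in the third. Section 4 deals with $B_q$.

\section{Preliminaries}

In Sections 2 and 3, $F/\F_q$ has genus $g\ge2$, and $G\le\Aut(F/\F_q)$ is abelian of order $m$. We put
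\[
E=F^G,\qquad \lambda=\frac{2g-2}{m}.
\]
For a divisor $D$ of $E$ we write $|D|=q^{\deg D}$. A place of $E$ is called unramified if it is unramified in $F/E$. Implied constants depend only on $q$.

\subsection{Castelnuovo's inequality}
Let $X$ be the smooth projective curve of $F$, viewed over $\overline{\F}_q$. For a divisor $Z$ on $X\times X$ with rational coefficients, put $d_1(Z)=Z\cdot(\{x\}\times X)$ and $d_2(Z)=Z\cdot(X\times\{x\})$, where $x$ is any point of $X$. Castelnuovo's inequality, a direct consequence of the Hodge index theorem (see \cite{We48} or \cite[Exercise V.1.9]{Har77}), says that
\begin{equation}\label{eq:cast}
Z^2\le 2\,d_1(Z)\,d_2(Z).
\end{equation}

The graph $\Gamma_\phi$ of a non-constant morphism $\phi:X\to X$ has $d_1=1$ and $d_2=\deg\phi$. The intersection number of two distinct graphs is at least their number of common points, and in particular is non-negative. The diagonal $\Delta=\Gamma_{\id}$ has $\Delta^2=2-2g$. If $\psi:X\to X$ is also non-constant, then $\Gamma_\phi=(\phi\times\id)^*\Delta$ and $(\phi\times\id)_*\Gamma_{\psi\phi}=\deg\phi\cdot\Gamma_\psi$. The projection formula therefore gives
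\begin{equation}\label{eq:graphs}
\Gamma_\phi\cdot\Gamma_{\psi\phi}=\deg\phi\cdot(\Delta\cdot\Gamma_\psi),
\qquad\text{and in particular}\qquad
\Gamma_\phi^2=-(2g-2)\deg\phi .
\end{equation}

\subsection{Counting unramified places}
Let $\pi_k$ be the number of unramified places of $E$ of degree $k$.

\begin{lemma}\label{lem:count}
For every $k\ge1$ we have $|k\pi_k-q^k|\le(4\lambda+9)q^{k/2}$.
\end{lemma}

\begin{proof}
Let $r$ be the sum of the degrees of the ramified places of $E$. A place with ramification index $e\ge2$ has different exponent at least $e-1\ge e/2$. So the Hurwitz formula gives $2g_E+r/2\le\lambda+2$. By the Hasse--Weil bound, $k$ times the number of all places of $E$ of degree $k$ differs from $q^k$ by at most $(2+7g_E)q^{k/2}$; see \cite[Corollary 5.2.10]{St09}. Removing the ramified places changes this quantity by at most $r$. Finally, $2+7g_E+r\le 2+\frac72(\lambda+2)\le4\lambda+9$.
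\end{proof}

\section{Abelian groups of automorphisms}

In this section we prove \eqref{eq:MX}, and then determine $M_q$.

\subsection{The morphism attached to a place}
Let $\Fr:X\to X$ be the $q$-power Frobenius morphism. It commutes with $G$, since $G$ is defined over $\F_q$. As $G$ is abelian, the morphisms $\sigma\Fr^k$ with $\sigma\in G$ and $k\ge0$ all commute with one another.

\begin{lemma}\label{lem:frob}
Let $P$ be an unramified place of $E$ of degree $k$. There is a morphism $\phi_P=\sigma\Fr^k$ with $\sigma\in G$ that fixes all $mk$ points of $X$ above $P$. Its degree is $|P|$.
\end{lemma}

\begin{proof}
The place $P$ consists of $k$ points of $X/G$, which Frobenius permutes cyclically. Above each of them lies one $G$-orbit of $m$ points. Choose a point $x$ above $P$. Then $\Fr^kx$ lies in the orbit of $x$, so $\sigma\Fr^kx=x$ for some $\sigma\in G$. Every point above $P$ has the form $\tau\Fr^jx$ with $\tau\in G$, and $\sigma\Fr^k$ commutes with $\tau\Fr^j$. Hence $\sigma\Fr^k$ fixes all these points.
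\end{proof}

\subsection{Upper and lower bounds for $M_q$}
The upper bound comes from applying \eqref{eq:cast} to a combination of the diagonal and the graphs of the $\phi_P$.

\begin{proposition}\label{prop:star}
We have $\lambda\ge\frac1{\sqrt2}\log_q g-O(1)$.
\end{proposition}

\begin{proof}
Put $n=\lfloor\log_q g\rfloor$. We may assume that $\lambda\le n$. Let $P$ run over the unramified places of degree at most $n$, and let $\phi$ run over the distinct morphisms among the $\phi_P$. Put $w_\phi=\sum_{\phi_P=\phi}\deg P$. Lemma \ref{lem:frob} gives $\Delta\cdot\Gamma_\phi\ge mw_\phi$. Define
\[
Z=\lambda\Delta+\sum_\phi\frac{w_\phi}{\deg\phi}\,\Gamma_\phi,
\qquad
W=\sum_\phi\frac{w_\phi^2}{\deg\phi}.
\]
Expand $Z^2$ and drop the non-negative terms $\Gamma_\phi\cdot\Gamma_{\phi'}$ with $\phi\ne\phi'$. By \eqref{eq:graphs} and $\lambda m=2g-2$,
\[
Z^2\ge-(2g-2)(\lambda^2+W)+2\lambda mW=(2g-2)(W-\lambda^2).
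\]
Lemma \ref{lem:count} gives $k\pi_k=q^k+O(nq^{k/2})$. Therefore
\begin{gather*}
W\ge\sum_P\frac{(\deg P)^2}{|P|}=\sum_{k\le n}k\bigl(1+O(nq^{-k/2})\bigr)=\frac{n^2}2+O(n),\\
d_1(Z)=\lambda+\sum_{k\le n}\frac{k\pi_k}{q^k}=O(n),\qquad
d_2(Z)=\lambda+\sum_{k\le n}k\pi_k=O(q^n)=O(g).
\end{gather*}
Now \eqref{eq:cast} yields $W-\lambda^2\le O(n)$. Thus $\lambda^2\ge n^2/2-O(n)$, and the claim follows.
\end{proof}

For the lower bound we use the same fields as \cite[Example 1]{MX17}.

\begin{example}\label{ex:cyc}
Let $P\in\F_q[x]$ be monic and irreducible of degree $d$, and let $F$ be the cyclotomic function field with modulus $P$. By \cite{Ha74}, $F$ is cyclic of degree $m=q^d-1$ over $\F_q(x)$ and has full constant field $\F_q$. It is totally ramified at $P$ and unramified outside $P$ and $\infty$. All ramification is tame because $p\nmid m$. The Hurwitz formula gives
\[
-2m+(m-1)d\le 2g_F-2\le m(d-1).
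\]
Hence $g_F\to\infty$ and $m\log_q m/g_F\to2$ as $d\to\infty$. Since $m_F\ge m$, we get $M_q\ge2$.
\end{example}

\begin{theorem}\label{thm:main}
For every prime power $q$ we have $2\le M_q\le2\sqrt2$. In particular, \eqref{eq:MX} holds.
\end{theorem}

\begin{proof}
Example \ref{ex:cyc} gives the lower bound. Proposition \ref{prop:star} with $m=m_F$ gives $m_F\le(2\sqrt2+o(1))\,g_F/\log_q g_F$ as $g_F\to\infty$. In particular $m_F\le g_F$ for large $g_F$, and so
\[
m_F\log_q m_F\le m_F\log_q g_F\le(2\sqrt2+o(1))\,g_F. \qedhere
\]
\end{proof}

\subsection{The exact value of $M_q$}
The factor $\sqrt2$ disappears if we sum over effective divisors instead of places.

\begin{theorem}\label{thm:sharp}
If $m\ge q$, then $\lambda\ge\log_q m-2\log_q\log_q m-O(1)$. Consequently $M_q=2$.
\end{theorem}

\begin{proof}
Put $n=\lfloor\log_q m\rfloor\ge1$. We may again assume that $\lambda\le n$. The number $I_k$ of monic irreducible polynomials of degree $k$ over $\F_q$ satisfies $kI_k\ge q^k-2q^{k/2}$. Choose a set $S$ of unramified places with exactly $\min(\pi_k,I_k)$ members of each degree $k$. By Lemma \ref{lem:count}, for all integers $j\ge0$,
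\begin{equation}\label{eq:mertens}
\sum_{P\in S,\ \deg P\le j}\frac{\deg P}{|P|}\ge j-\rho,
\qquad
\rho:=\sum_{k\ge1}\min(1,13nq^{-k/2})=2\log_q n+O(1).
\end{equation}
Let $\D$ be the set of effective divisors of degree at most $n$ supported on $S$, including $0$. It has no more elements than there are monic polynomials of degree at most $n$, so $\#\D\le2q^n\le2m$.

Extend $P\mapsto\phi_P$ to effective divisors supported on $S$ by the rule $\phi_{D+D'}=\phi_D\phi_{D'}$. Then $\deg\phi_D=|D|$. Write $\Gamma_D$ for the graph of $\phi_D$, and let $\mu(D)$ be the number of $D'\in\D$ with $\phi_{D'}=\phi_D$. Define
\[
Z=\sum_{D\in\D}\frac{\Gamma_D}{|D|},\qquad N=\sum_{D\in\D}\frac{\mu(D)}{|D|}.
\]
Then $d_1(Z)\le N$ and $d_2(Z)\le2m$.

We expand $Z^2$ as a sum over pairs $(D,D')$. By \eqref{eq:graphs}, the pairs with $\phi_D=\phi_{D'}$ contribute $-(2g-2)N$. Let $A$ run over the divisors $iP$ with $P\in S$ and $i\ge1$, and put $\Lambda(iP)=\deg P$. For the remaining pairs we claim that
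\begin{equation}\label{eq:cross}
\Gamma_D\cdot\Gamma_{D'}\ge m|D|\sum_{A:\ \phi_{D+A}=\phi_{D'}}\Lambda(A).
\end{equation}
This is clear if the sum is empty. Otherwise all $A$ in the sum have the same $\phi_A=\psi\neq\id$, because $\phi_D$ is surjective. They have the same degree, so they are multiples of distinct places. By Lemma \ref{lem:frob}, $\psi$ fixes all points above these places. Thus $\Delta\cdot\Gamma_\psi\ge m\sum\Lambda(A)$, and \eqref{eq:graphs} gives \eqref{eq:cross}.

The sum in \eqref{eq:cross} is empty unless $\deg D<\deg D'$, and each such pair occurs in $Z^2$ in both orders. Hence
\[
Z^2\ge-(2g-2)N+2m\Sigma,\qquad
\Sigma:=\sum_{\substack{D\in\D,\ A\\ D+A\in\D}}\Lambda(A)\,\frac{\mu(D+A)}{|D+A|}.
\]
By \eqref{eq:cast} we have $Z^2\le4mN$, and so $2\Sigma\le(\lambda+4)N$.

We now estimate $\Sigma$ in two ways. Grouping the terms by $B=D+A$ and using $\sum_{A\le B}\Lambda(A)=\deg B$, we get
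\[
\Sigma=\sum_{B\in\D}\frac{\mu(B)}{|B|}\,\deg B.
\]
On the other hand, if $D+A\in\D$, the injection $D'\mapsto D'+A$ shows that $\mu(D+A)\ge\mu(D)$. Grouping by $D$ and using \eqref{eq:mertens}, we get
\[
\Sigma\ge\sum_{D\in\D}\frac{\mu(D)}{|D|}\,(n-\deg D-\rho).
\]
Adding these gives $2\Sigma\ge(n-\rho)N$. Therefore $\lambda\ge n-\rho-4$, which is the first assertion.

It follows that $m_F\log_q m_F\le(2+o(1))g_F$ as $m_F\to\infty$. Fields with bounded $m_F$ contribute $0$ to the upper limit. So $M_q\le2$, and Example \ref{ex:cyc} gives equality.
\end{proof}

\section{Groups of automorphisms of order prime to $q$}

In this section we construct curves over $\F_p$ which show that $B_q\ge1$.

\subsection{Modular curves}
Let $N=\ell^n$ with $\ell$ an odd prime and $n\ge1$. Let $s\in\{1,2\}$, and assume that $p\nmid sN$. Let $Y$ be the compactified moduli curve over $\F_p$ of triples $(\E,C,\alpha)$, where $\E$ is an elliptic curve, $C$ is a subgroup of order $s$, and $\alpha$ is an ordered basis of $\E[N]$. We use the following classical facts \cite{Ig59,DR73,KM85}.
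\begin{itemize}
\item[(i)] The curve $Y$ is smooth and projective. The Weil pairing of $\alpha$ gives a Galois-equivariant bijection from its geometric components to the primitive $N$-th roots of unity.
\item[(ii)] Change of basis defines an action of ${\rm GL}_2(\Z/N\Z)/\{\pm1\}$ on $Y$ over $\F_p$. The subgroup $H={\rm SL}_2(\Z/N\Z)/\{\pm1\}$, of order $\frac12(\ell^2-1)\ell^{3n-2}$, preserves each component and acts faithfully on it.
\item[(iii)] Each component has the same genus $g$ as the complex modular curve of $\Gamma_0(s)\cap\Gamma(N)$.
\end{itemize}
That complex curve has degree $(2s-1)|H|$ over the $j$-line. The usual genus formula \cite[Theorem 3.1.1 and \S3.9]{DS05} shows that $g\to\infty$ as $n\to\infty$, and that
\begin{equation}\label{eq:genus}
g\le1+\frac{(2s-1)|H|}{12}.
\end{equation}

\subsection{Descent to the prime field}
We need a model of one component over $\F_p$ on which $H$ still acts. For $p\ge5$ we use Shih's device of twisting by an Atkin--Lehner map; see \cite{Sh74} and \cite[Chapter 5]{Se92}.

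\begin{theorem}\label{thm:B}
For every prime power $q$ we have $B_q\ge1$.
\end{theorem}

\begin{proof}
Take $(\ell,s)=(7,1)$ if $p=2$, $(\ell,s)=(11,1)$ if $p=3$, and $(\ell,s)=(3,2)$ if $p\ge5$. Let $T\le\Aut(Y)$ be generated by the scalars $[a]:\alpha\mapsto a\alpha$ with $a\in(\Z/N\Z)^*$ and, when $s=2$, by
\[
w:(\E,C,\alpha)\mapsto(\E/C,\ \E[2]/C,\ \alpha\bmod C).
\]
These maps are defined over $\F_p$ and commute with each other and with $H$. Since $w^2=[2]$, every element of $T$ is $[a]w^\epsilon$ with $0\le\epsilon<s$. This element raises the Weil pairing to the power $2^\epsilon a^2$. As $2$ is not a square modulo $3$, it preserves a component only if $\epsilon=0$ and $a=\pm1$, and then it is the identity. Thus $T$ permutes the components freely. So each geometric component of $Y/T$ is $H$-equivariantly isomorphic to a component of $Y$.

If $p\ge5$, then $T$ is transitive on the components, so $Y/T$ is geometrically connected. If $p\in\{2,3\}$, then $p$ is a square modulo $\ell$, hence modulo $N$. By (i), Frobenius then preserves each $T$-orbit of components. In both cases we obtain a geometrically connected curve over $\F_p$ of genus $g$, on which $H$ acts faithfully over $\F_p$. Let $F/\F_q$ be its function field over $\F_q$.

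If $p\ge5$, then $|H|=4\cdot3^{3n-2}$ is prime to $p$, and \eqref{eq:genus} gives $g\le1+|H|/4$. If $p\in\{2,3\}$, let $H_0\le H$ be the subgroup of matrices that are upper triangular modulo $\ell$. It has index $\ell+1\le12$, so $g\le1+|H_0|$. Its order is $3\cdot7^{3n-2}$ for $p=2$ and $5\cdot11^{3n-2}$ for $p=3$, which is prime to $p$. In every case $b_F\ge g_F-1$. Letting $n\to\infty$ proves the theorem.
\end{proof}

\end{document}
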